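\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bd}{\mathbf d}
\newcommand{\F}{\mathbf F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\tY}{\widetilde Y}

\title{Special subvarieties of complete intersections and lines:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\bP^n$ be a very general complete intersection and let $a\in\{0,1\}$. Bastianelli and Pacienza showed that, if the multidegree of $X$ satisfies one linear and one quadratic inequality, then every subvariety $Y\subset X$ whose desingularization has $h^0(K_{\tY}(-a))=0$ lies in the union of the lines of $X$. We give a short, self-contained proof, which requires only the linear inequality. It consists of a lemma of linear algebra, the symmetry of a second fundamental form, and an estimate for a first Chern class.
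\end{abstract}

\maketitle

\section{Introduction}

When the degree of a very general complete intersection is large, its lines are expected to account for the subvarieties which are not of general type. The main theorem of Bastianelli and Pacienza \cite[Theorem E]{BP26} is a precise statement of this kind. The purpose of this paper is to give a simpler proof of it. The new proof also removes one of its two numerical hypotheses (Theorem \ref{thm:main} below).

Let $X\subset \bP^n$ be a very general complex complete intersection of type $\bd=(d_1,\dots,d_c)$, where
$$
2\le d_1\le\dots\le d_c\qquad\text{and}\qquad d:=d_1+\dots+d_c .
$$
Given a $k$-dimensional subvariety $Y\subset X$, we write $\tY$ for a desingularization and $H$ for the pull-back of the hyperplane class. Fix $a\in\{0,1\}$. Following work of Clemens \cite{C86} on curves, Ein \cite{E88,E91} showed that $K_{\tY}-aH$ is effective as soon as $d\ge 2n-c-k+1+a$. For hypersurfaces, the sharp bound is due to Voisin, Clemens, Ran and Pacienza \cite{V96,V98,C03,CR04,P03,P04}. In arbitrary codimension we obtain the following.

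\begin{theoremalpha}\label{thm:A}
Let $n,c,k$ be positive integers and $a\in\{0,1\}$. If $n\ge c+k+2+2a$ and $d\ge 2n-c-k$, then $h^0(\tY,K_{\tY}-aH)>0$ for every $k$-dimensional subvariety $Y\subset X$.
\end{theoremalpha}

This is proved in \cite[Theorem A]{BP26} for $n\ge\max\{2c+k+a,\,c+k+3+2a\}$, and is applied there to algebraic hyperbolicity. The algebraically hyperbolic very general complete intersections have since been classified by Seo \cite{S26}.

In lower degree $X$ contains lines, and one asks for its other curves of small genus.

\begin{theoremalpha}\label{thm:B}
Let $n>c\geq 1$ and $a\in\{0,1\}$. If $d\ge n+1+a+\lfloor\frac{n-c}{2}\rfloor$, then every integral curve in $X$ of geometric genus at most $a$ is a line.
\end{theoremalpha}

The case of rational curves on hypersurfaces is due to Riedl and Yang \cite{RY20}, and was sharpened in \cite{CoR22}. The general case is \cite[Theorem C]{BP26}, where a further quadratic condition on $\bd$ is imposed.

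As in \cite{BP26}, both statements are deduced from a single result.

\begin{theoremalpha}\label{thm:main}
Let $n,c,k$ be positive integers and $a\in\{0,1\}$. Assume that
\begin{equation}\label{eq:linear}
d\ \ge\ n+1+\left\lfloor\frac{n-c-k+1}{2}\right\rfloor+a .
\end{equation}
Then, on a very general complete intersection $X\subset\bP^n$ of type $\bd$, every $k$-dimensional subvariety $Y$ with $h^0(\tY,K_{\tY}-aH)=0$ lies in the union of the lines contained in $X$.
\end{theoremalpha}

Theorem E of \cite{BP26} is this statement under the additional assumption
$$
\sum_{i=1}^c\frac{d_i(d_i+1)}{2}-a(d_1+d_c)\ge 3n-k-1 .
$$
Its precursors for hypersurfaces are in \cite{C03,CR04,P04}; see also \cite{CoR22} for curves.

\smallskip
The proof in \cite{BP26} attaches a line to a general point of $Y$, integrates an associated distribution, and deduces that the line lies in $X$ or meets it in at most two points. It then constructs several contact and bicontact loci, computes their canonical bundles, and applies the Grassmannian technique of \cite{RY20} to each of them.

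We keep the starting point, which goes back to Voisin, Clemens and Ran: we move $Y$ in an equivariant family and multiply by forms of degrees $d_i-1$. From there we argue in three steps.

First, we find the line by looking at conormal vectors of rank one. A dimension count replaces the study of the successive ranks of the multiplication maps in \cite[Lemma 3.2]{CR04} and \cite[Lemma 4.2]{BP26}.

Second, we show that the line is stationary under those deformations which fix the point and the restriction of the equations to the line. This statement is \cite[Lemma 6.1]{CR04} and \cite[Proposition 5.1]{BP26}, and it originates in \cite{V98}. Our proof is dual to their computation of Lie brackets, and reduces its two stages to one inequality.

Third, we estimate $K_{\tY}$ directly from the map to the variety of pointed lines. This is the main simplification. We never need to know how the line meets $X$, so the contact loci, the Grassmannian technique and the case distinctions all disappear. Two ingredients of the estimate are borrowed. The positivity of the bundle of forms vanishing on a line is used as in \cite{P03}, \cite[Lemma 6.4]{CR04} and \cite[Theorem 6.5]{BP26}. The bound for $H$ in terms of the Pl\"ucker class is, for curves, the scroll inequality of Coskun and Riedl \cite{CoR19}, in the form of \cite[Lemma 3.3]{S26}. For curves and $d=2n-c-1$, Seo \cite[\S5]{S26} also treats the restriction of an equation to the line as a section, after proving that the contact is maximal.

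Section \ref{s:setting} sets up the family, and Sections \ref{s:mult}, \ref{s:contact} and \ref{s:proof} carry out the three steps. Only textbook facts are assumed in these sections. Theorems \ref{thm:A} and \ref{thm:B} are derived in Section \ref{s:appl}.

\section{Setting and preliminaries}\label{s:setting}

\subsection{Notation}
Varieties are irreducible and defined over $\bC$, and $\bP(V)$ is the space of lines in $V$. We put $G:=\mathrm{GL}(n+1)$ and
$$
S^e:=H^0(\bP^n,\mathcal O(e)),\qquad S^{\bd}:=\bigoplus_{i}S^{d_i},\qquad S^{\bd-\mathbf 1}:=\bigoplus_i S^{d_i-1}.
$$
The zero scheme of $\F\in S^{\bd}$ is $X_\F$. If $Z\subset\bP^n$ is a point or a line, then $S^1_Z$ and $S^{\bd}_Z$ are the subspaces of elements vanishing on $Z$. Note that $S^{\bd}_Z=S^1_Z\cdot S^{\bd-\mathbf 1}$. We denote by $M_1$ and $M_{\bd}$ the vector bundles on $\bP^n$ with fibres $S^1_x$ and $S^{\bd}_x$, so that $c_1(M_1)=-H$ and $c_1(M_{\bd})=-dH$. Pull-backs are omitted from the notation.

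Set
$$
t:=n-c-k\qquad\text{and}\qquad m:=d-n-1-a .
$$
Then \eqref{eq:linear} is equivalent to
\begin{equation}\label{eq:t}
t\le 2m .
\end{equation}
If $t=0$, then $Y=X$ and $K_X-aH=mH$ is effective. So we assume $t\ge1$, and hence $m\ge 1$. Eliminating a linear equation changes neither $t$ nor $m$, so the convention $d_1\ge2$ is no restriction in Theorem \ref{thm:main}.

\subsection{Positivity}
For divisor classes on a smooth variety, $D\ge D'$ means that $\mathcal O(D-D')$ has a nonzero section. First Chern classes of coherent sheaves are taken in the Picard group.

\begin{lemma}\label{lem:pos}
Let $\mathcal V$ be a vector bundle on a smooth variety.
\begin{enumerate}
\item[(i)] Let $\mathcal V\to\mathcal F$ be a generically surjective map to a coherent sheaf of rank $r$. If $(\bigwedge^r\mathcal V)(D)$ is globally generated, then $c_1(\mathcal F)\ge -D$. In particular, if $\mathcal V(D)$ is globally generated, then $c_1(\mathcal F)\ge -rD$.
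\item[(ii)] If $\mathcal V$ is a subbundle of a trivial bundle, then $\bigwedge^i\mathcal V\otimes\det\mathcal V^\vee$ is globally generated for all $i\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $\bigwedge^r\mathcal V\to\det(\mathcal F/\mathrm{torsion})$ is nonzero, and a torsion sheaf has $c_1\ge0$.

(ii) This bundle is an exterior power of the globally generated bundle $\mathcal V^\vee$, or zero.
\end{proof}

\subsection{The vertical tangent bundle}\label{ss:family}
Call $(\F,Y)$ a \emph{counterexample} if $X_\F$ is smooth of dimension $n-c$, and $Y\subset X_\F$ is a $k$-dimensional subvariety with $h^0(K_{\tY}-aH)=0$ which is not contained in the union of the lines of $X_\F$. Until the end of Section \ref{s:proof} we suppose that Theorem \ref{thm:main} is false. We begin with the standard construction of an equivariant family.

\begin{lemma}\label{lem:family}
There are smooth $G$-varieties $\cY$ and $U$, and equivariant morphisms
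$$
\bP^n\xleftarrow{\ \pi\ }\cY\longrightarrow U\xrightarrow{\ \F\ }S^{\bd},
$$
such that $\F$ is \'etale, $\cY\to U$ is smooth and projective, and the restriction of $\pi$ to the fibre over any $u\in U$ is a desingularization $\tY\to Y$ for a counterexample $(\F(u),Y)$.
\end{lemma}

\begin{proof}
Consider all pairs $(\F,Y)$, with $X_\F$ smooth of dimension $n-c$ and $Y\subset X_\F$ a subvariety of dimension $k$. We stratify the relative Hilbert scheme, using resolution of singularities, generic smoothness and semicontinuity. This divides the pairs into countably many families over smooth bases, each having a simultaneous desingularization, and such that in each family either all members are counterexamples or none is. Since the theorem fails, the base $B$ of some family of counterexamples dominates $S^{\bd}$. Choose $b\in B$ at which $\F\colon B\to S^{\bd}$ is submersive.

The variety $X_{\F(b)}$ spans $\bP^n$, and its automorphism group is finite because its canonical bundle is ample. Hence $\F(b)$ has finite stabilizer in $G$. Let $B_0\subset B$ be a smooth locally closed subvariety through $b$, whose tangent space at $b$ maps isomorphically onto a complement of the tangent space to the orbit $G\cdot\F(b)$. After shrinking $B_0$, the map $U:=G\times B_0\to S^{\bd}$, $(g,b')\mapsto g\cdot \F(b')$, is \'etale. Take $\cY$ to be the product of $G$ with the desingularized family over $B_0$.
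\end{proof}

We also write $\F$ for the composite map $\cY\to S^{\bd}$. Let $f\colon\cY'\to Q$ be an equivariant morphism from an invariant open subset of $\cY$ to a homogeneous $G$-variety. By generic smoothness and transitivity, $f$ is smooth. A fibre $\tY$ of $\cY\to U$ has trivial normal bundle, so on $\tY\cap\cY'$ we have
\begin{equation}\label{eq:adj}
K_{\tY}=f^*K_Q-c_1(\ker df).
\end{equation}

In particular $\pi$ is smooth, and $\cT:=\ker d\pi$ is a vector bundle of rank $\dim S^{\bd}+k-n$. Since $\F$ maps $\pi^{-1}(x)$ into $S^{\bd}_x$, its differential gives a map $\cT\to M_{\bd}$. This map is fibrewise injective on the invariant open set $\cY^\circ$ where $(\pi,\F)$ is an immersion, and $\cY^\circ$ meets every fibre $\tY$. Thus, for $y\in\cY^\circ$ and $x=\pi(y)$, the fibre of $\cT$ at $y$ is a subspace
$$
T_y\subset S^{\bd}_x\qquad\text{of codimension } t .
$$

\section{Multiplication maps}\label{s:mult}

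In this section we attach a line to each point of $\cY^\circ$. We need a lemma of linear algebra. Its hypothesis is a form of local linear dependence, a condition known to produce operators of small rank \cite{BS99}.

\begin{lemma}\label{lem:linalg}
Let $V_1,V_2$ be finite-dimensional vector spaces, let $m\geq 1$, and let $\Lambda\subset\Hom(V_1,V_2)$ be a subspace of dimension at most $2m$. Assume that every $m$-tuple of vectors of $V_1$ is killed by some nonzero element of $\Lambda$. Then there is a unique one-dimensional subspace $\xi\subset V_2$ such that
$$
\dim\big(\Lambda\cap\Hom(V_1,\xi)\big)\ge m+1 .
$$
\end{lemma}

\begin{proof}
Distinct choices of $\xi$ give subspaces of $\Lambda$ with zero intersection, which proves uniqueness.

The $m$-tuples killed by a map of rank $r$ form a subspace of codimension $rm$ in $V_1^{m}$. As $\dim\bP(\Lambda)<2m$, a general $m$-tuple is killed by no element of $\Lambda$ of rank $\ge2$, and hence by one of rank one. The rank one locus is closed in $\bP(\Lambda)$. By properness and the irreducibility of $V_1^m$, it has an irreducible component $\Sigma$ such that every $m$-tuple is killed by a member of $\Sigma$. The same dimension count gives $\dim\Sigma\ge m$.

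Write the members of $\Sigma$ as $[\eta\otimes v]$, with $\eta\in V_1^\vee$ and $v\in V_2$. Let $E\subset V_1^\vee$ be the span of all the $\eta$ that occur. Then $\dim E\ge m+1$, for otherwise an $m$-tuple whose image spans $E^\vee$ would be killed by no member of $\Sigma$. So it suffices to show that $[v]$ is constant on $\Sigma$.

If it is not, choose $\sigma\in V_2^\vee$ which vanishes on some of the $v$ but not on all of them. Consider the linear map
$$
\Lambda\longrightarrow V_1^\vee,\qquad\lambda\longmapsto\sigma\circ\lambda .
$$
Its image contains $\eta$ for a general member of $\Sigma$, so it contains $E$. Its projectivized kernel contains the nonempty divisor $\{\sigma(v)=0\}$ of $\Sigma$, which has dimension at least $m-1$. Hence $\dim\Lambda\ge(m+1)+m$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:line}
For every $y\in\cY^\circ$ there is a unique line $\ell_y$ through $x=\pi(y)$ such that $T_y+S^{\bd}_{\ell_y}$ has codimension at least $m+1$ in $S^{\bd}_x$.
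\end{proposition}

\begin{proof}
We start as in \cite[Lemma 3.1]{CR04}. On the fibre $\tY$ through $y$, the sheaf $\mathcal N:=M_{\bd}/\cT$ has rank $t$, and \eqref{eq:adj} for $f=\pi$ gives
$$
c_1(\mathcal N)=K_{\tY}+(n+1-d)H=K_{\tY}-(a+m)H .
$$
Any $\mathbf P_1,\dots,\mathbf P_m\in S^{\bd-\mathbf 1}$ define a multiplication map $M_1^{\oplus m}\to\mathcal N$. The bundle $(\bigwedge^t M_1^{\oplus m})(mH)$ is a direct sum of tensor products of $m$ bundles of the form $(\bigwedge^iM_1)(H)$, so it is globally generated by Lemma \ref{lem:pos}(ii). If the multiplication map were surjective at $y$, then Lemma \ref{lem:pos}(i) would give $K_{\tY}-aH\ge0$, which is excluded. Therefore
\begin{equation}\label{eq:nonsurj}
T_y+S^1_x\cdot\mathbf P_1+\dots+S^1_x\cdot\mathbf P_m\neq S^{\bd}_x\qquad\text{for all }\mathbf P_1,\dots,\mathbf P_m .
\end{equation}

Let $\Lambda\subset(S^{\bd}_x)^\vee$ be the annihilator of $T_y$; it has dimension $t\le 2m$. The dual of multiplication is an inclusion
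$$
(S^{\bd}_x)^\vee\subset\Hom\big(S^{\bd-\mathbf 1},(S^1_x)^\vee\big),
$$
and \eqref{eq:nonsurj} says that $\Lambda$ satisfies the hypothesis of Lemma \ref{lem:linalg}. One-dimensional subspaces $\xi\subset(S^1_x)^\vee$ correspond to lines $\ell\ni x$, by $\xi^\perp=S^1_\ell$. Under this correspondence, $\Lambda\cap\Hom(S^{\bd-\mathbf 1},\xi)$ is the annihilator of $T_y+S^{\bd}_\ell$. The lemma now gives the assertion.
\end{proof}

Let $\mathcal P:=\{(x,\ell)\mid x\in\ell\}$ be the variety of pointed lines in $\bP^n$, which is homogeneous of dimension $2n-1$. The condition in Proposition \ref{prop:line} defines a closed invariant subset of $\cY^\circ\times_{\bP^n}\mathcal P$ which maps bijectively to $\cY^\circ$. Since we are in characteristic zero, we obtain an equivariant rational map
$$
\psi\colon\cY\dashrightarrow\mathcal P,\qquad y\longmapsto(\pi(y),\ell_y).
$$
Let $s$ be the codimension of $T_y+S^{\bd}_{\ell_y}$ in $S^{\bd}_{\pi(y)}$ for general $y$. Then
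\begin{equation}\label{eq:s}
m+1\le s\le t\le 2m .
\end{equation}
As $\dim S^{\bd}_x/S^{\bd}_\ell=d$ for all $(x,\ell)\in\mathcal P$, at a general $y$ we have
\begin{equation}\label{eq:dims}
\dim\frac{S^{\bd}_{\ell_y}}{T_y\cap S^{\bd}_{\ell_y}}=t-s\qquad\text{and}\qquad\dim\frac{T_y}{T_y\cap S^{\bd}_{\ell_y}}=d-s .
\end{equation}

\section{The vertical contact distribution}\label{s:contact}

We now show that the line $\ell_y$ does not move in the directions of $T_y\cap S^{\bd}_{\ell_y}$.

\begin{proposition}\label{prop:stationary}
At a general point $y\in\cY$, the differential $d\psi$ vanishes on $T_y\cap S^{\bd}_{\ell_y}$.
\end{proposition}

\begin{proof}
Put $x=\pi(y)$ and $\ell=\ell_y$, and let $Z$ be a small analytic neighbourhood of $y$ in $\pi^{-1}(x)$. The map $\F$ embeds $Z$ as a submanifold of the vector space $S^{\bd}_x$, with tangent spaces $T_z$. Choose affine coordinates $(\tau,\mathbf x)=(\tau,x_2,\dots,x_n)$ centred at $x$, such that
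$$
\ell_z=\{\mathbf x=\tau\, b(z)\}\qquad\text{with } b\colon Z\to\bC^{n-1}\text{ holomorphic and } b(y)=0 .
$$
We must show that the differential $db$ at $y$ vanishes on $I:=T_y\cap S^{\bd}_\ell$.

View the elements of $S^{\bd}_x$ as tuples of polynomials in $(\tau,\mathbf x)$. Restriction to $\ell_z$ is the surjection
$$
r_z\colon S^{\bd}_x\longrightarrow W:=\bigoplus_{i=1}^c\langle\tau,\dots,\tau^{d_i}\rangle,\qquad w\longmapsto w(\tau,\tau\, b(z)).
$$
Since $y$ is general, $r_z(T_z)$ has constant codimension $s$ in $W$. Choose surjections $q_z\colon W\to\bC^s$ with kernel $r_z(T_z)$, depending holomorphically on $z$, and set $\theta_z:=q_z\circ r_z$. As $\theta_z$ kills $T_z$, the $\bC^s$-valued one-form $\theta(d\F)$ vanishes on $Z$. So does its exterior derivative, which at $y$ means that
\begin{equation}\label{eq:sym}
(\partial_v\theta)(w)=(\partial_w\theta)(v)\qquad\text{for all } v,w\in T_y .
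\end{equation}
This is the symmetry of the second fundamental form of $Z$.

For $w\in S^{\bd}_\ell$ we have $r_y(w)=0$, so the derivative of $q$ does not contribute to $(\partial_v\theta)(w)$. The chain rule gives $(\partial_v\theta)(w)=\beta_w(db(v))$, where
$$
\beta_w(\zeta):=q_y\Big(\tau\sum_{j=2}^n\zeta_j\,\frac{\partial w}{\partial x_j}(\tau,0)\Big)\qquad\text{for }\zeta\in\bC^{n-1}.
$$
The linear map $\beta\colon S^{\bd}_\ell\to\Hom(\bC^{n-1},\bC^s)$ is surjective. Indeed, we may take $w=\sum_jx_jw_j(\tau)$, where the $\tau w_j(\tau)$ are arbitrary elements of $W$.

Let $J:=db(I)$, $p:=\dim J$ and $I_0:=I\cap\ker db$. For $v\in I$ and $w\in I_0$, equation \eqref{eq:sym} reads
$$
\beta_w(db(v))=\beta_v(db(w))=0 .
$$
Hence $\beta$ induces a surjection $S^{\bd}_\ell/I_0\to\Hom(J,\bC^s)$. Its source has dimension $t-s+p$ by \eqref{eq:dims}, and its target has dimension $ps$. Together with \eqref{eq:s}, this yields
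$$
p(s-1)\le t-s\le m-1<s-1 ,
$$
so $p=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

We first collect some facts about $\mathcal P$. Let $\mathcal E$ be the globally generated rank two bundle with fibre $H^0(\ell,\mathcal O_\ell(1))$. Its first Chern class $L\ge0$ is the Pl\"ucker class, and the kernel of the evaluation map $\mathcal E\to\mathcal O(H)$ is $\mathcal O(L-H)$. The Grassmannian of lines has canonical class $-(n+1)L$, and the $\bP^1$-bundle $\mathcal P$ over it has relative canonical class $L-2H$. Thus
\begin{equation}\label{eq:KP}
K_{\mathcal P}=-2H-nL .
\end{equation}

Let $\mathcal M_1$ and $\mathcal M_{\bd}$ be the bundles on $\mathcal P$ with fibres $S^1_\ell$ and $S^{\bd}_\ell$. The latter is the kernel of the surjection $S^{\bd}\otimes\mathcal O\to\bigoplus_i\Sym^{d_i}\mathcal E$, so
\begin{equation}\label{eq:c1M}
c_1(\mathcal M_{\bd})=-\sum_{i=1}^c\binom{d_i+1}{2}L .
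\end{equation}
By Lemma \ref{lem:pos}(ii), $\mathcal M_1(L)$ is globally generated. Hence so is $\mathcal M_{\bd}(L)$, which is a quotient of $S^{\bd-\mathbf 1}\otimes\mathcal M_1(L)$.

Finally, set
$$
\mathcal W:=M_{\bd}/\mathcal M_{\bd}\cong\bigoplus_{i=1}^c(\Sym^{d_i-1}\mathcal E)(L-H)\qquad\text{and}\qquad D:=d_cL-H .
$$
Since $\mathcal E^\vee\cong\mathcal E(-L)$, the bundle $\mathcal W^\vee(D)\cong\bigoplus_i(\Sym^{d_i-1}\mathcal E)((d_c-d_i)L)$ is globally generated as well.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The domain of definition $\cY'$ of $\psi$ is invariant, and its complement has codimension at least two. Let $\tY$ be a general fibre of $\cY\to U$, lying over $\F\in S^{\bd}$. All sheaves and divisor classes below are taken on $Y':=\tY\cap\cY'$. The complement of $Y'$ in $\tY$ has codimension at least two, so sections of $K_{\tY}-aH$ extend across it. We shall therefore reach a contradiction by showing that $K_{\tY}\ge aH$ on $Y'$.

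The tuple $\F$ vanishes at the points of $\pi(Y')$, so it defines a section $y\mapsto\F|_{\ell_y}$ of $\mathcal W$. This section is nonzero, since otherwise $\pi(\tY)$ would lie in the union of the lines of $X_\F$, which is closed. Pairing it with a suitable section of $\mathcal W^\vee(D)$, we get
\begin{equation}\label{eq:D}
D\ge0 .
\end{equation}

Since $\psi$ is smooth on $\cY'$, the bundle $\cT':=\ker d\psi$ has corank $n-1$ in $\cT$. We regard it as a subsheaf of $M_{\bd}$. Let $\mathcal I\subset\mathcal M_{\bd}$ and $\mathcal R\subset\mathcal W$ be the kernel and the image of $\cT'\to\mathcal W$. By Proposition \ref{prop:stationary}, the fibre of $\mathcal I$ at a general point $y$ is all of $T_y\cap S^{\bd}_{\ell_y}$. Hence \eqref{eq:s} and \eqref{eq:dims} give
$$
\rk(\mathcal M_{\bd}/\mathcal I)=t-s\le m-1\qquad\text{and}\qquad\rk\mathcal R=(d-s)-(n-1)\le a+1 .
$$
Apply Lemma \ref{lem:pos}(i) to $\mathcal M_{\bd}\to\mathcal M_{\bd}/\mathcal I$ and to $\mathcal W^\vee\to\mathcal R^\vee$, noting that $c_1(\mathcal R^\vee)=-c_1(\mathcal R)$ because $\mathcal R$ is torsion free. Using $L\ge0$ and \eqref{eq:D}, we obtain
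$$
c_1(\mathcal M_{\bd}/\mathcal I)\ge-(m-1)L\qquad\text{and}\qquad -c_1(\mathcal R)\ge-(\rk\mathcal R)D\ge-(a+2)D .
$$
Now we use \eqref{eq:adj} for $f=\psi$, together with \eqref{eq:KP} and \eqref{eq:c1M}:
\begin{align*}
K_{\tY}&=K_{\mathcal P}-c_1(\mathcal M_{\bd})+c_1(\mathcal M_{\bd}/\mathcal I)-c_1(\mathcal R)\\
&\ge-2H+\Big(\sum_{i=1}^c\binom{d_i+1}{2}-n-m+1\Big)L-(a+2)(d_cL-H).
\end{align*}
As $n+m-1=d-a-2$, this says that
$$
K_{\tY}\ge aH+\varepsilon L,\qquad\text{where}\quad\varepsilon:=\sum_{i=1}^c\binom{d_i}{2}-(a+2)(d_c-1).
$$

It remains to check that $\varepsilon\ge0$. By \eqref{eq:s} we have $m\ge1$ and $t\ge2$, so
$$
\sum_{i=1}^c(d_i-1)=d-c=k+t+m+1+a\ge5+a .
$$
Put $e:=d_c-1\geq 1$. Since $\binom{d_i}{2}=(d_i-1)+\binom{d_i-1}{2}$ and $e$ is an integer, we find
$$
\varepsilon\ \ge\ 5+a+\binom e2-(a+2)e\ =\ \frac{(e-3)(e-4)}{2}+(1-a)(e-1)\ \ge\ 0 .
$$
Thus $K_{\tY}\ge aH$, which is the desired contradiction.
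\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{s:appl}

Both deductions follow \cite[\S7]{BP26}, except that the quadratic hypothesis of \cite[Theorem E]{BP26} no longer has to be verified.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The hypotheses read $t\ge2+2a$ and $m\ge t-1-a$. They imply \eqref{eq:t}, so Theorem \ref{thm:main} applies. Lines in $\bP^n$ depend on $2n-2$ parameters, and each imposes $d+c$ conditions on $S^{\bd}$. Hence the union of the lines of $X$ is empty or has dimension at most $2n-1-d-c<k$, and it cannot contain $Y$.
\end{proof}

For Theorem \ref{thm:B} we use the following case of \cite[Theorem 1.2]{BCFS20}, as recalled in \cite[Theorem 7.2]{BP26}.

\begin{theorem}\label{thm:BCFS}
Assume that $n\ge c+2$, $\prod_id_i>2$ and $\sum_i\binom{d_i+2}{2}\ge3n$. Then the Fano scheme of lines on a very general complete intersection of type $\bd$ in $\bP^n$ contains no curve of geometric genus $0$ or $1$.
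\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $n=c+1$, then $X$ is a curve with ample canonical bundle and there is nothing to prove. Assume $n\ge c+2$. The bound on $d$ gives $2d+c\ge3n+1$. Since $\binom{d_i+2}{2}\ge2d_i+1$ and $\prod_i d_i\ge d>2$, Theorem \ref{thm:BCFS} applies. Moreover, pairs of distinct incident lines depend on $3n-2$ parameters, and each pair imposes $2d+c$ conditions on $S^{\bd}$. So the lines of $X$ are pairwise disjoint.

Let $Y\subset X$ be a curve of geometric genus at most $a$. Then $K_{\tY}-aH$ has negative degree, so by Theorem \ref{thm:main} each point of $Y$ lies on a line of $X$. This line is unique, and we obtain a rational map from $Y$ to the Fano scheme. It is constant by Theorem \ref{thm:BCFS}, so $Y$ is a line.
\end{proof}

\end{document}
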